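\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cyc}{\mathfrak{S}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Integrability conditions for complete almost K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirchberg proved that a compact almost K\"ahler manifold with $\Ric\ge0$ and $[\nabla\Ric,J]=0$ is K\"ahler. We show that completeness suffices in real dimensions $4$ and $6$. It also suffices in every dimension if the volume of balls is $O(r^6)$ or if its growth is close to Euclidean. No bound or decay of the curvature is assumed. In particular, a complete Ricci-flat almost K\"ahler manifold is K\"ahler if it has dimension at most $6$ or Euclidean volume growth.
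\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Goldberg \cite{Go} conjectured that the almost complex structure $J$ of a compact almost K\"ahler Einstein manifold is integrable, and Sekigawa \cite{Se} confirmed this when the scalar curvature $S$ is non-negative. Kirchberg \cite{K} replaced the Einstein condition by the vanishing of an integral obstruction $Q(J)$. By his main theorems, a compact almost K\"ahler manifold with $Q(J)=0$ is K\"ahler if the Hermitian part $\Ric_\star^+$ of the star Ricci tensor is semi-positive, for instance if $\Ric\ge0$. In dimension $4$ it is enough that the star scalar curvature $S_\star$ be non-negative. His principal application is that
\[
\Ric\ge0,\qquad [\nabla_X\Ric,J]=0\ \text{ for all }X \tag{$*$}
\]
forces a compact almost K\"ahler manifold to be K\"ahler.

These statements are not local: Nurowski and Przanowski \cite{NP} found incomplete Ricci-flat strictly almost K\"ahler $4$-manifolds. This paper asks whether compactness can be replaced by completeness. The closest earlier work is due to Ghosh \cite{Gh}. He proved integrability for Ricci-flat almost K\"ahler manifolds with ALE or ALF asymptotics. In higher dimensions he assumes that the metric and $\nabla^2J$ decay at rates which grow with the dimension. In dimension $4$ he deduced the case of Euclidean volume growth and square integrable curvature. He also extended to ALE and ALF spaces with $S\ge0$ the theorem of LeBrun \cite{L} that compact almost K\"ahler $4$-manifolds with $\delta W^+=0$ and $S_\star\ge0$ are K\"ahler. Two other recent results concern complete manifolds. Xie \cite{X} proved integrability for gradient shrinking Ricci solitons, and Nguyen, Ning and Pusey-Nazzaro \cite{NNP} proved it for $4$-manifolds with $\Ric\ge0$ that contain a line.

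We assume neither an asymptotic model nor a curvature bound. Let $V(r)$ be the volume of the ball of radius $r$ about a fixed point. Our main results state that a complete almost K\"ahler $n$-manifold satisfying $(*)$ is K\"ahler if $V(r)=O(r^6)$ (Theorem \ref{thm-six}), or if $\limsup V(2r)/V(r)$ is sufficiently close to $2^n$ (Theorem \ref{thm-cone}). The first condition always holds for $n\le6$. The second holds for Euclidean volume growth in any dimension. We also prove a gap theorem that needs no hypothesis on the volume (Theorem \ref{thm-gap}). Finally, Theorem \ref{thm-Q} extends both of Kirchberg's main theorems to manifolds with $V(r)=O(r^4)$ and weakens the positivity assumption. For $n\ge8$ and intermediate volume growth we obtain only the gap theorem, and we do not address Goldberg's conjecture for $S<0$.

We start from the local form of Sekigawa's formula, due to Apostolov, Dr\u{a}ghici and Moroianu \cite{ADM} and modified in \cite{K}. It would make $|\nabla J|^2$ subharmonic, except for a divergence term containing the skew part $\Ric_\star^-$ of the star Ricci tensor. The main point is that $\Ric_\star^-$ satisfies a first order elliptic system whose right-hand side is controlled by $\nabla|\nabla J|^2$ and the positive terms of Sekigawa's formula. This gives a second Weitzenb\"ock formula (Proposition \ref{prop-beta}), from which the uncontrolled components of the curvature are absent.

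\section{Preliminaries}

Let $(M,g,J)$ be a connected almost K\"ahler manifold of dimension $n=2m\ge4$, with $\Omega=g(J\cdot,\cdot)$. As in \cite{K}, $R(X,Y)=\nabla^2_{X,Y}-\nabla^2_{Y,X}$. Our Laplacian is $\Delta=\dv\nabla$. The indices $i,j,k,l$ refer to a local orthonormal frame $(e_i)$, repeated indices are summed, and $\cyc$ denotes a cyclic sum. We write $f_1\lesssim f_2$ if $f_1\le cf_2$ with a constant $c>0$ depending only on $n$.

A skew endomorphism $\alpha$ is identified with the $2$-form $g(\alpha\cdot,\cdot)$. Its parts commuting and anticommuting with $J$ are $\alpha'$ and $\alpha''$. We use the scalar product $(\alpha_1,\alpha_2)=\frac12\tr(\alpha_1\alpha_2^*)$ for skew endomorphisms and $\langle H_1,H_2\rangle=\tr(H_1H_2)$ for symmetric ones. The skew endomorphisms $A_X=\nabla_XJ$ satisfy
\begin{equation}\label{A}
A_{JX}=A_XJ=-JA_X,\qquad A_ie_i=0,\qquad \cyc\, g(A_XY,Z)=0 .
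\end{equation}
By the last identity, every skew bilinear map $\alpha$ satisfies
\begin{equation}\label{half}
\alpha(e_i,A_iY)=\tfrac12\alpha(e_i,A_Ye_i).
\end{equation}
Put
\[
u=|\nabla\Omega|^2=(A_i,A_i),\qquad g(BX,Y)=(A_X,A_Y),\qquad C=-\tfrac12A_iA_i,\qquad \gamma=|C|^2+\tfrac14|B|^2 .
\]
The endomorphisms $B$ and $C$ are semi-positive, commute with $J$ and have trace $u$. The star Ricci tensor is $\Ric_\star=\frac12R(e_i,Je_i)J$. Superscripts $+$ and $-$ denote the parts of $\Ric$ and $\Ric_\star$ that commute and anticommute with $J$. By \cite[(41), (49), (51)]{K},
\begin{equation}\label{star}
\Ric_\star^+=\Ric^++C,\qquad S_\star=S+u .
\end{equation}
We also need
\[
\sigma=\Ric_\star J=-\tfrac12R(e_i,Je_i),\qquad \beta=\sigma''=\Ric_\star^-J,\qquad v=|\beta| .
\]
The pair symmetry of $R$ gives $(R(X,Y),J)=-\sigma(X,Y)$.

The indices $a,b,c,d,p,q$ refer to a unitary frame $(Z_a)$ of $T^{1,0}M$, and tensors are extended complex linearly. For example, $R_{a\bar bc\bar d}=g(R(Z_a,\bar Z_b)Z_c,\bar Z_d)$. By \eqref{A}, the only non-zero components of $\nabla\Omega$ are $N_{abc}=g(A_{Z_a}Z_b,Z_c)$ and their conjugates. We have
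\begin{gather}
N_{abc}=-N_{acb},\qquad \cyc N_{abc}=0,\label{N}\\
u=N_{abc}\bar N_{abc},\qquad v^2=\beta_{ab}\bar\beta_{ab},\qquad B_{a\bar b}=\tfrac12N_{apq}\bar N_{bpq},\qquad C_{a\bar b}=\tfrac12N_{paq}\bar N_{pbq}.\notag
\end{gather}
Skew symmetry gives $\sum|N_{p1q}|^2\le u/2$, and \eqref{N} gives $N_{1pq}=N_{p1q}-N_{q1p}$. The largest eigenvalue $\lambda$ of $B$ has multiplicity at least two. Hence
\begin{equation}\label{alg}
\tfrac14B\le C\le\tfrac14u,\qquad \lambda\le\tfrac12u,\qquad \gamma\ge\tfrac58\lambda^2,\qquad u^2\lesssim|B|^2\lesssim\gamma\lesssim u^2 .
\end{equation}
Gray's identity \cite{Gr}, \cite[(39)]{K} and the first Bianchi identity give
\begin{equation}\label{gray}
R_{a\bar cb\bar d}-R_{b\bar ca\bar d}=R_{ab\bar c\bar d}=\tfrac14N_{pab}\bar N_{pcd}.
\end{equation}
Let $P(X,Y)=\frac12(R(X,Y)-R(JX,JY))''$ and $w=(\sum|R_{abcd}|^2)^{1/2}$. Then \eqref{gray} yields
\begin{equation}\label{P}
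(P_{ij},P_{ij})=w^2+\tfrac18|B|^2 .
\end{equation}
We define vector fields $\zeta$ and $\xi$ by
\[
g(\zeta,X)=2(P(X,e_j),JA_j),\qquad g(\xi,X)=(\beta,A_X).
\]

\begin{lemma}\label{lem-cs}
For all real numbers $x_1,x_2$ and all $t\ge2$,
\[
|x_1\zeta+x_2\xi|^2\le\big(u+(t-2)\lambda\big)\big(x_1^2w^2+t^{-1}x_2^2v^2\big).
\]
In particular, $|\zeta|^2\le uw^2$ and $|\xi|^2\le\frac12uv^2$.
\end{lemma}

\begin{proof}
Write a given unit vector as $e=(Z_1+\bar Z_1)/\sqrt2$, and put $\ell=B_{1\bar1}\le\lambda$. Then $|g(\xi,e)|\le v\sqrt\ell$. In the sum $g(\zeta,Z_1)=\ii R_{1bpq}\bar N_{bpq}$ only the terms with $b\ne1$ contribute. Since $\sum|R_{1bpq}|^2\le w^2/2$ and $\sum_{b\ne1}|N_{bpq}|^2=u-2\ell$, we get $|g(\zeta,e)|\le w\sqrt{u-2\ell}$. Now apply the Cauchy--Schwarz inequality to $(|x_1|w,|x_2|v/\sqrt t)$ and $(\sqrt{u-2\ell},\sqrt{t\ell})$.
\end{proof}

The canonical Hermitian connection is $D=\nabla+T$, where $T_X=-\frac12JA_X$. It satisfies
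\begin{equation}\label{T}
T_{Z_a}Z_b=\tfrac{\ii}{2}N_{abp}\bar Z_p,\qquad T_{\bar Z_a}Z_b=0,\qquad T_ie_i=0 .
\end{equation}
So its torsion has no $(1,1)$-part, and divergences of vector fields may be computed with $D$. Its curvature is $K(X,Y)=R(X,Y)'-\frac14[A_X,A_Y]$. Thus, for any $(1,0)$-form $\alpha$,
\begin{equation}\label{comm}
(D_{\bar b}D_a-D_aD_{\bar b})\alpha_c=K_{a\bar bc\bar d}\,\alpha_d,\qquad K_{a\bar bc\bar d}=R_{a\bar bc\bar d}-\tfrac14N_{acp}\bar N_{bdp}.
\end{equation}
We have $R_{c\bar ca\bar d}=(\Ric_\star^+)_{a\bar d}$ and, by \eqref{N}, $N_{acp}\bar N_{cdp}=B_{a\bar d}$. Together with \eqref{star} and \eqref{gray}, this gives
\begin{equation}\label{traces}
K_{c\bar ca\bar d}=(\Ric+\tfrac12C)_{a\bar d},\qquad K_{a\bar cc\bar d}=(\Ric+\tfrac12C-\tfrac14B)_{a\bar d}.
\end{equation}
Moreover, $N_{pab}\bar\beta_{ab}=-2N_{abp}\bar\beta_{ab}=2g(\xi,Z_p)$. Hence \eqref{gray} and \eqref{comm} give
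\begin{equation}\label{Kbb}
K_{a\bar cb\bar d}\,\beta_{cd}\bar\beta_{ab}=\tfrac14|\xi|^2-\tfrac18|\xi|^2=\tfrac18|\xi|^2 .
\end{equation}

\section{Weitzenb\"ock formulas}

Write $R_{ij}=R(e_i,e_j)$. The contracted Bianchi identity reads
\begin{equation}\label{bianchi}
g((\nabla_iR_{ij})e_k,e_l)=\nabla_l\Ric_{kj}-\nabla_k\Ric_{lj}.
\end{equation}
We introduce the functions
\begin{align*}
\kappa&=(\nabla_iR_{ij},JA_j)=-g(JA_je_k,e_l)\,\nabla_k\Ric_{lj},\\
\Pi&=2w^2+2v^2+\tfrac14|B|^2+\langle\Ric_\star^+,C\rangle=2w^2+2v^2+\gamma+\langle\Ric,C\rangle .
\end{align*}
In the notation of \cite[(63), (72)]{K}, $\kappa=2\langle\varphi,\psi\rangle$, and $Q(J)=\int_M\kappa$ for compact $M$. Only the components $\nabla_a\Ric_{bc}$ and their conjugates enter $\kappa$. So $[\nabla\Ric,J]=0$ implies $\kappa=0$.

The first lemma is Kirchberg's formula \cite[(69)]{K} with an explicit vector field. We give a direct proof, since we need to estimate this field.

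\begin{lemma}\label{lem-first}
On every almost K\"ahler manifold,
\begin{equation}\label{first}
\dv(\zeta-\xi)=\Pi+\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Consider the endomorphism-valued $2$-form
\[
E_{ij}=R(e_i,e_j)-R(Je_i,Je_j)-\Omega_{ij}\,\sigma ,
\]
and put $Y=Je_j$. By the second Bianchi identity, \eqref{A} and \eqref{half}, the divergence of $R(J\cdot,J\cdot)$ evaluated on $e_j$ is
\[
(\nabla_iR)(Je_i,Y)+R(Je_i,A_ie_j)=-\tfrac12(\nabla_YR)(e_i,Je_i)-\tfrac12R(e_i,A_Ye_i)=\nabla_Y\sigma .
\]
Since $\nabla_i(\Omega_{ij}\sigma)=-\nabla_Y\sigma$, we obtain
\begin{equation}\label{divE}
\nabla_iE_{ij}=\nabla_iR_{ij}.
\end{equation}
By \eqref{A}, $(E_{ij},JA_j)=g(\zeta-\xi,e_i)$. The part of $\nabla_i(JA_j)$ that is skew in $i,j$ equals $\frac12[A_i,A_j]+\frac12J[R_{ij},J]=\frac12[A_i,A_j]+R_{ij}''$. Therefore
\[
\dv(\zeta-\xi)=\kappa+(E_{ij},R_{ij}'')+\tfrac12(E_{ij},[A_i,A_j]).
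\]
The second term is $2(P_{ij},P_{ij})+2v^2$. Since $[A_{JX},A_{JY}]=[A_X,A_Y]$, the third is $-\frac12(\sigma,[A_i,A_{Je_i}])=2(\sigma,CJ)=\langle\Ric_\star^+,C\rangle$. Now use \eqref{P}.
\end{proof}

\begin{lemma}\label{lem-second}
If $[\nabla\Ric,J]=0$, then
\begin{gather}
4(D_i\beta)(e_i,Y)=g(\nabla u-2\zeta-4\xi,JY),\label{divbeta}\\
\dv(\nabla u-2\zeta-6\xi)=0,\label{second}\\
\Delta u=8\dv\xi+2\Pi .\label{adm}
\end{gather}
\end{lemma}

\begin{proof}
We take the divergence of $(E_{ij},J)=-2\beta_{ij}-\frac12S_\star\Omega_{ij}$ and use \eqref{divE}:
\[
-2\nabla_i\beta_{ij}+\tfrac12dS_\star(Je_j)=(\nabla_iR_{ij},J)+(E_{ij},A_i).
\]
By \eqref{bianchi} and the hypothesis, the first term on the right is $-(\nabla_k\Ric)(Je_k,e_j)=\frac12dS(Je_j)$. By \eqref{A} and $P(JX,Y)=P(X,JY)$, the second is $g(\zeta+\xi,Je_j)$. Since $S_\star-S=u$, it follows that
\[
4(\nabla_i\beta)(e_i,Y)=g(\nabla u-2\zeta-2\xi,JY).
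\]
By \eqref{half}, $\beta(e_i,A_iY)=g(\xi,Y)$. Hence $(D_i\beta)(e_i,Y)=(\nabla_i\beta)(e_i,Y)-\frac12g(\xi,JY)$, which proves \eqref{divbeta}. Likewise, the $2$-form $\hat\beta=\beta(\cdot,J\cdot)$ satisfies
\[
4(\nabla_i\hat\beta)(e_i,Y)=4(\nabla_i\beta)(e_i,JY)+4g(\xi,Y)=-g(\nabla u-2\zeta-6\xi,Y).
\]
So $\delta\delta\hat\beta=0$ gives \eqref{second}. Adding twice \eqref{first} gives \eqref{adm}.
\end{proof}

For Einstein metrics, \eqref{adm} is the formula of \cite[Proposition 2.1]{ADM}. Below we abbreviate $H[\alpha]=H_{a\bar d}\,\alpha_{db}\bar\alpha_{ab}$. This is non-negative if $H\ge0$.

\begin{lemma}\label{lem-sub}
Condition $(*)$ implies $\Delta|\Ric^-|^2\ge0$.
\end{lemma}

\begin{proof}
Put $h_{bc}=\Ric_{bc}$, so that $|\Ric^-|^2=2h_{bc}\bar h_{bc}$. By \eqref{T} and $(*)$, $D_{\bar a}h_{bc}=\nabla_{\bar a}\Ric_{bc}=0$. Then \eqref{comm} and \eqref{traces} give $\frac12\Delta(h_{bc}\bar h_{bc})=\sum|D_ah_{bc}|^2+(2\Ric+C)[h]\ge0$.
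\end{proof}

\begin{proposition}\label{prop-beta}
Suppose that $(*)$ holds and that $\Ric^-=0$. Then there is a smooth vector field $\Theta$ with $|\Theta|^2\lesssim v^2(|\nabla u|^2+u\Pi)$ such that
\begin{equation}\label{third}
\dv\big(\tfrac12\nabla v^2+\Theta\big)\ge|D\beta|^2-\tfrac18|\nabla u-2\zeta-4\xi|^2+\tfrac12|\xi|^2-\tfrac3{16}uv^2-\tfrac38u\gamma .
\end{equation}
\end{proposition}

\begin{proof}
Put $\vartheta_b=D_{\bar a}\beta_{ab}$ and $\Sigma_{abc}=\cyc D_a\beta_{bc}$. Let $|\vartheta|^2$ and $|\Sigma|^2$ be the sums of the squared moduli of these components. By \eqref{divbeta},
\begin{equation}\label{theta}
32|\vartheta|^2=|\nabla u-2\zeta-4\xi|^2 .
\end{equation}

Next we compute $\Sigma$. From $\sigma(X,Y)=-(R(X,Y),J)$, the second Bianchi identity and \eqref{gray} we get
\[
\cyc\nabla_a\sigma_{bc}=-\tfrac12\cyc R_{bc\bar p\bar q}N_{apq}=-\tfrac14\cyc B_{a\bar p}N_{pbc}.
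\]
By \eqref{T} and \eqref{N}, the left side equals $\Sigma_{abc}-\frac12\cyc(\Ric_\star^+)_{a\bar p}N_{pbc}$. Thus
\begin{equation}\label{Sigma}
\Sigma_{abc}=\tfrac12\cyc(\Ric+G)_{a\bar p}N_{pbc},\qquad G=C-\tfrac12B .
\end{equation}
The Ricci tensor does not contribute to this sum. Indeed, differentiating $[\Ric,J]=0$ gives $[\Ric,A_X]=0$. Choose the $Z_a$ to be eigenvectors of $\Ric$, with eigenvalues $r_a$. Then $N_{abc}\ne0$ implies $r_b=r_c$. If one of $N_{abc},N_{bca},N_{cab}$ is non-zero, then by \eqref{N} at least two are, and so $r_a=r_b=r_c$. Hence $\cyc\, r_aN_{abc}=0$ in all cases.

By \eqref{N}, we may also subtract from $G$ in \eqref{Sigma} the mean of its largest and smallest eigenvalues. All eigenvalues have even multiplicity, so the resulting endomorphism has operator norm at most $\frac12|G|$. Moreover, $|G|^2=\gamma-\langle B,C\rangle\le\gamma$. Therefore
\begin{equation}\label{Sigmabound}
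|\Sigma|^2\le\tfrac9{16}u\gamma .
\end{equation}

Now apply $D_{\bar c}$ to $D_c\beta_{ab}=\Sigma_{cab}+D_a\beta_{cb}-D_b\beta_{ca}$. By \eqref{comm}, \eqref{traces} and \eqref{Kbb},
\begin{align*}
\bar\beta_{ab}D_{\bar c}D_c\beta_{ab}&=\bar\beta_{ab}(D_{\bar c}\Sigma_{cab}+2D_a\vartheta_b)+(2\Ric+C-\tfrac12B)[\beta]+\tfrac14|\xi|^2,\\
\bar\beta_{ab}D_cD_{\bar c}\beta_{ab}&=\bar\beta_{ab}D_{\bar c}D_c\beta_{ab}-(2\Ric+C)[\beta].
\end{align*}
The real part of the sum of the left sides is $\frac12\Delta v^2-|D\beta|^2$. With
$\Theta=-\operatorname{Re}(2\bar\beta_{ab}\Sigma_{cab}\bar Z_c+4\bar\beta_{ab}\vartheta_bZ_a)$ we obtain
\[
\dv\big(\tfrac12\nabla v^2+\Theta\big)=|D\beta|^2-\tfrac23|\Sigma|^2-4|\vartheta|^2+(2\Ric+C-B)[\beta]+\tfrac12|\xi|^2 .
\]
For each fixed $a$ we have $\sum_b|\beta_{ab}|^2\le v^2/2$. Diagonalizing $B$, we find $B[\beta]\le uv^2/4$. By \eqref{alg}, $(B-C)[\beta]\le\frac34B[\beta]\le\frac3{16}uv^2$. Both assertions now follow from \eqref{theta}, \eqref{Sigmabound} and Lemma \ref{lem-cs}.
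\end{proof}

\section{Integral estimates}

Throughout, $\chi$ denotes a non-negative Lipschitz function with compact support.

\begin{lemma}\label{lem-cut}
If $\langle\Ric_\star^+,C\rangle\ge0$, then $u^2+v^2\lesssim\Pi$ and
\begin{equation}\label{cut4}
\int(\tfrac12\Pi+\kappa)\chi^4\lesssim\int|\nabla\chi|^4 .
\end{equation}
If in addition $\kappa=0$, then
\begin{equation}\label{cut2}
\int\Pi\chi^2\lesssim\int u|\nabla\chi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{alg}. Lemma \ref{lem-cs} then gives $|\zeta-\xi|^2\lesssim u\Pi\lesssim\Pi^{3/2}$. Multiply \eqref{first} by $\chi^4$ or $\chi^2$, integrate by parts and use Young's inequality.
\end{proof}

\emph{For the rest of this section, $M$ is complete and non-compact and satisfies $(*)$.} Fix $o\in M$. Let $d$ be the distance from $o$, $\BB_r=\{d<r\}$, $V(r)=\operatorname{vol}\BB_r$ and
\[
\|f\|_{p,r}=\Big(\frac1{V(r)}\int_{\BB_r}|f|^p\Big)^{1/p},\qquad \nu=\frac n{n-2}.
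\]
Besides the Laplacian and volume comparison theorems, we use the following standard consequences of $\Ric\ge0$.
\begin{itemize}
\item[(a)] If $f$ is supported in $\BB_r$, then $\|f\|_{2\nu,r}\lesssim r\|\nabla f\|_{2,r}+\|f\|_{2,r}$ \cite{SC}.
\item[(b)] If $f\ge0$ is subharmonic, then $f(o)\lesssim\|f\|_{1,r}$ \cite{LS}. If $f$ is harmonic on $\BB_r$, then $r|\nabla f|(o)\lesssim\sup_{\BB_r}|f|$ \cite{CY}.
\item[(c)] There is a smooth function $0\le\chi\le1$, equal to $1$ on $\BB_{r/2}$ and supported in $\BB_{3r/4}$, with $r|\nabla\chi|+r^2|\Delta\chi|\lesssim1$ \cite{CC}.
\item[(d)] The heat kernel $H_t$ based at $o$ satisfies $V(\sqrt t)H_t\gtrsim1$ on $\BB_{\sqrt t}$, and $V(\sqrt t)(H_t+\sqrt t|\nabla H_t|)\lesssim e^{-d^2/6t}$ on $M$, by the estimates of \cite{LY}.
\end{itemize}

\begin{proposition}\label{prop-herm}
The Ricci tensor commutes with $J$. In particular, Proposition \ref{prop-beta} applies to $M$.
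\end{proposition}

\begin{proof}
Kirchberg's identity \cite[(61), (64)]{K} states that
\[
\langle\Ric,C\rangle=\langle\Ric,B\rangle+\kappa+|\Ric^-|^2+\dv U,\qquad U=-JA_l\Ric(e_l).
\]
Replacing $e_l$ by $Je_l$ shows that $A_l\Ric^+(e_l)=0$. So $|U|^2\lesssim u|\Ric^-|^2$. Multiplying the identity by $\chi^4$ and using Lemma \ref{lem-cut}, we find
\[
\int|\Ric^-|^2\chi^4\lesssim\int\Pi\chi^4+\int u\chi^2|\nabla\chi|^2\lesssim\int|\nabla\chi|^4 .
\]
Thus $\|\Ric^-\|_{2,r}\lesssim r^{-2}$ for all $r$. By Lemma \ref{lem-sub} and (b), $\Ric^-$ vanishes at the arbitrary point $o$.
\end{proof}

We now set
\[
\tau=\frac12-\frac1n,\qquad s=1+\tau,\qquad \Gamma=u^{\tau-1}(|\nabla u|^2+u\Pi),
\]
with $\Gamma=0$ where $u=0$. The exponent is chosen so that
\begin{equation}\label{holder}
0<\tau<\frac12,\qquad \frac1s+\frac1{2s\nu}=1 .
\end{equation}

\begin{lemma}\label{lem-rh}
For all $r>0$, $\|u\|_{s\nu,r}\lesssim\|u\|_{1,2r}$ and $r^2\|\Gamma\|_{1,r}\lesssim\|u\|_{1,4r}^s$.
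\end{lemma}

\begin{proof}
Let $u_\epsilon=u+\epsilon$ with $\epsilon>0$. By \eqref{adm},
\[
\int\chi^2u_\epsilon^{\tau-1}\big(2u_\epsilon\Pi+\tau|\nabla u|^2-8\tau g(\nabla u,\xi)\big)=-2\int\chi u_\epsilon^\tau\,g(\nabla\chi,\nabla u-8\xi).
\]
Lemma \ref{lem-cs} gives $8|\xi|\le4\sqrt{u_\epsilon\Pi}$. The quadratic form $2x_1^2-4\tau x_1x_2+\tau x_2^2$ is positive definite by \eqref{holder}. Absorbing the right side and letting $\epsilon\to0$, we get
\begin{equation}\label{cacc}
\int\Gamma\chi^2\lesssim\int u^s|\nabla\chi|^2 .
\end{equation}
Rescale so that $r=1$, and put $f=u^{s/2}$. Take $\chi\le1$ supported in $\BB_2$, with $\chi=1$ on $\BB_1$ and $|\nabla\chi|\le2$. By (a), by \eqref{cacc} for $\chi^n$, and by H\"older's inequality,
\[
\|\chi^nf\|_{2\nu,2}^2\lesssim\|(\chi^nf)^{2-2/n}f^{2/n}\|_{1,2}\le\|\chi^nf\|_{2\nu,2}^{2-2/n}\,\|f\|_{1,2}^{2/n}.
\]
Since $\|f\|_{1,2}\le\|u\|_{1,2}^{s/2}$, the first inequality follows. The second follows from the first and \eqref{cacc}.
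\end{proof}

\begin{lemma}\label{lem-y}
Let $y=(u^2+v^2+\epsilon)^{1/2}$ with $\epsilon>0$. Then $\Delta y^s\ge\dv F-c\,\Gamma$ for a vector field $F$ with $|F|^2\le c\,y^s\Gamma$, where $c$ depends only on $n$.
\end{lemma}

\begin{proof}
Put $z=(|\nabla u|^2+u\Pi)^{1/2}$. Then $y^{\tau-1}z^2\le\Gamma$, $|\Theta|\lesssim yz$ and $|\nabla y|\le|D\beta|+z$. By \eqref{third}, with a constant $c$ that may change from one occurrence to the next,
\[
\dv\big(y^{\tau-1}(\tfrac12\nabla v^2+\Theta)\big)\ge y^{\tau-1}\big(|D\beta|^2-cz^2-(1-\tau)(|D\beta|+cz)^2\big)\ge-c\,\Gamma .
\]
The last step uses $\tau>0$. The vector field on the left equals $s^{-1}(\nabla y^s-F)$, where $F=sy^{\tau-1}(u\nabla u-\Theta)$. Finally, $|F|^2\lesssim y^{2\tau}z^2\le y^s\Gamma$.
\end{proof}

The next lemma is a standard form of the mean value inequality. Constants $c_\theta$ depend only on $n$ and $\theta$.

\begin{lemma}\label{lem-mean}
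Let $f\ge0$ and $F$ be smooth, and let $\Delta f\ge\dv F-G$ on $\BB_r$ with $G\ge0$. Then, for $0<\theta\le\frac12$,
\[
\|f\|_{1,\theta r}\lesssim\|f\|_{1,r}+c_\theta\big(r\|F\|_{1,r}+r^2\|G\|_{1,r}\big).
\]
\end{lemma}

\begin{proof}
Let $r=1$, take $\chi$ from (c), and put $I(t)=\int f\chi H_t$. Then
\[
I'(t)\ge-\int\big(|F||\nabla(\chi H_t)|+G\chi H_t\big)-\int f\big(2g(\nabla\chi,\nabla H_t)+H_t\Delta\chi\big).
\]
The last integrand is supported in $\{d\ge\frac12\}$. By (d) and $V(\sqrt t)\ge t^{n/2}V(1)$, the last integral is $\lesssim\|f\|_{1,1}$ uniformly for $t\le1$. For $\theta^2\le t\le1$ the first integral is at most $c_\theta(\|F\|_{1,1}+\|G\|_{1,1})$. Also $\|f\|_{1,\theta}\lesssim I(\theta^2)$ and $I(1)\lesssim\|f\|_{1,1}$. Integrate over $[\theta^2,1]$.
\end{proof}

Consider the scale-invariant quantities
\[
a(r)=r^2\|u\|_{1,r},\qquad b(r)=r^2\big\|(u^2+v^2)^{1/2}\big\|_{s,r}.
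\]
The following decay estimate has the form familiar from $\varepsilon$-regularity theory.

\begin{proposition}\label{prop-decay}
There are $\theta\in(0,1)$ and $\Lambda>0$, depending only on $n$, such that $\mathcal E=a+\Lambda b^2$ has the following properties. For all $r$, $\mathcal E(r/2)\lesssim a(r)$. If $\mathcal E(r)\le\Lambda^{-2}$, then $\mathcal E(\theta r)\le\frac12\mathcal E(r)$.
\end{proposition}

\begin{proof}
Let $r=1$, $a=a(1)$, $b=b(1)$ and $\theta\le\frac18$. By \eqref{holder} and Lemma \ref{lem-rh},
\[
\|\xi\|_{1,1/4}\le\|v\|_{s,1/4}\|u\|_{s\nu,1/4}^{1/2}\lesssim b\sqrt a,\qquad \|\Gamma\|_{1,1/4}\lesssim a^s .
\]
Apply Lemma \ref{lem-mean} on $\BB_{1/4}$, first to \eqref{adm} and then to Lemma \ref{lem-y}, and let $\epsilon\to0$. This gives
\[
\theta^{-2}a(\theta)\lesssim a+c_\theta b\sqrt a,\qquad (\theta^{-2}b(\theta))^s\lesssim b^s+c_\theta\big((ab)^{s/2}+a^s\big).
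\]
By Young's inequality there are $c_1=c_1(n)$ and a new $c_\theta$ such that
\[
a(\theta)\le c_1\theta^2a+c_\theta b^2,\qquad b(\theta)^2\le c_1\theta^4b^2+c_\theta a^2 .
\]
Fix $\theta$ with $c_1\theta^2\le\frac14$, and put $\Lambda=4c_\theta$. Then $\mathcal E(\theta)\le\frac14a+\frac12\Lambda b^2+\frac14\Lambda^2a^2$, which proves the second property. The first follows from \eqref{cut2}, because $s<2$ and $u^2+v^2\lesssim\Pi$.
\end{proof}

The next proposition supplies the required smallness. It is a quantitative counterpart of the theorem of Boyer and Galicki \cite{BG} that compact Einstein K-contact manifolds are Sasakian, which corresponds to exact cones.

\begin{proposition}\label{prop-cone}
For every $\varepsilon>0$ there are $\delta,\theta_0>0$, depending only on $n$ and $\varepsilon$, with the following property. If $V(2r)\ge(2^n-\delta)V(r)$, then $a(\varrho)<\varepsilon$ for some $\varrho\ge\theta_0r$.
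\end{proposition}

\begin{proof}
We write $o(1)$ for quantities that tend to $0$ with $\delta$, uniformly in $M$.

\emph{Step 1.} We recall the approximation of $d^2/2$ due to Cheeger and Colding \cite{CC}. Let $\delta\le1$. Integration of $n/t-V'(t)/V(t)$ over $[r,2r]$ gives a radius $t\in[r,2r]$ with $nV(t)-tV'(t)\le\delta V(t)$. Rescale so that $t=1$. The non-negative measure $\mu=n-\Delta(d^2/2)$ then satisfies $\mu(\BB_1)\le\delta V(1)$.

Solve $\Delta f=n$ on $\BB_1$ with $h=d^2/2-f\in H_0^1(\BB_1)$. Then $\Delta h=-\mu$, so $h\ge0$. If $d_1$ is the distance from a point of $\{d=2\}$, then $\Delta d_1^{-n}\gtrsim1$ on $\BB_1$. This barrier gives $h\lesssim1$ and the Dirichlet Poincar\'e inequality on $\BB_1$. Hence
\[
\|h\|_{2,1}^2\lesssim\|\nabla h\|_{2,1}^2\le\sup h\cdot\mu(\BB_1)/V(1)\lesssim\delta .
\]
By (b), applied to the harmonic function $f(x)-nt^2/2$ on $\BB_1\times\mathbb R$, we have $|\nabla f|\lesssim1$ on $\BB_{3/4}$. It follows that
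\begin{equation}\label{cc1}
\sup_{\BB_{1/2}}|f-d^2/2|=o(1),\qquad \big\||\nabla f|^2-d^2\big\|_{2,3/4}=o(1).
\end{equation}
Bochner's formula gives $\Delta(\frac12|\nabla f|^2-f)\ge|\nabla^2f-g|^2$. Integrating against the function in (c), we obtain
\begin{equation}\label{cc2}
\|\nabla^2f-g\|_{2,1/2}=o(1).
\end{equation}

\emph{Step 2.} Fix a smooth function $\phi\ge0$ on $\mathbb R$ that vanishes on $[\frac1{32},\infty)$. From now on $o(1)$ may depend on $\phi$. For small $\delta$, the function $\eta=\phi(f)$ on $\BB_{1/2}$ has compact support, and we extend it by zero. Every $2$-form $\alpha$ satisfies
\[
\alpha\wedge\alpha\wedge\frac{\Omega^{m-2}}{(m-2)!}=\big(|\alpha''|^2-|\alpha'|^2+(\alpha,\Omega)^2\big)\frac{\Omega^m}{m!}.
\]
We apply this and Stokes' theorem to the exact form $\mathcal L_{\nabla\eta}\Omega=A_{\nabla\eta}+2(\nabla^2\eta)^+J$, where $+$ again denotes the Hermitian part. (Xie \cite{X} uses the same device for a soliton potential.) The result is
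\[
\int|A_{\nabla\eta}|^2=\int\big(2|(\nabla^2\eta)^+|^2-(\Delta\eta)^2\big).
\]
Here $\nabla^2\eta=\phi'\nabla^2f+\phi''df\otimes df$. By \eqref{cc2}, replacing $\nabla^2f$ by $g$ changes the right side by $o(1)V(1)$. After this replacement the integrand is
\[
(2-n)\big(n\phi'^2+2\phi'\phi''|\nabla f|^2\big)=(2-n)\dv\big(\phi'(f)^2\nabla f\big).
\]
Therefore $\|A_{\nabla\eta}\|_{2,1}=o(1)$.

\emph{Step 3.} By \eqref{cut4}, $\|u\|_{2,1}+\|v\|_{2,1}\lesssim1$. So \eqref{adm} and Step 2 give
\[
\int u\Delta\eta\ge-8\int(\beta,A_{\nabla\eta})\ge-o(1)V(1).
\]
By \eqref{cc1}, we may replace $\Delta\eta$ here by $n\phi'(d^2/2)+d^2\phi''(d^2/2)$.

Choose a smooth function $0\le k\le1$, equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. For $0<\theta<1$ define $\phi$ by
\[
\phi(t^2/2)=\int_t^\infty x^{1-n}\int_x^{x/\theta}k(z)z^{n-1}\,dz\,dx\qquad(t\ge0).
\]
This function is non-negative and vanishes on $[\frac1{32},\infty)$. Near $0$ it is affine and decreasing, and we extend it affinely to negative arguments. It satisfies
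\[
n\phi'(t^2/2)+t^2\phi''(t^2/2)=k(t)-\theta^{-n}k(t/\theta).
\]
Consequently
\[
\theta^{-n}\int_{\BB_{\theta/8}}u\le\int_{\BB_1}u+o(1)V(1).
\]
Since $V(\theta/8)\ge(\theta/8)^nV(1)$, we get $a(\theta/8)\lesssim\theta^2(1+o(1))$, with an implied constant independent of $\theta$. Choose first $\theta$ and then $\delta$ small, and put $\theta_0=\theta/8$.
\end{proof}

\section{Applications}

Let $p>1$. A Riemannian manifold is \emph{$p$-parabolic} if there are compactly supported Lipschitz functions $0\le\chi_j\le1$, eventually equal to $1$ on each compact set, with $\int|\nabla\chi_j|^p\to0$. Compact manifolds are $p$-parabolic. So are complete manifolds with $V(r)=O(r^p)$: take $\chi_j=2-\log d/\log j$ on $\{j\le d\le j^2\}$.

Whenever the negative part of $\kappa$ is integrable, we extend Kirchberg's obstruction by setting $Q(J)=\int_M\kappa\in(-\infty,\infty]$. Let $\mu_1\le\dots\le\mu_m$ be the eigenvalues of $\Ric_\star^+$ on $T^{1,0}M$.

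\begin{theorem}\label{thm-Q}
Let $(M,g,J)$ be a $4$-parabolic almost K\"ahler manifold with $\mu_1+\mu_2\ge0$. If $Q(J)$ is defined and non-negative, then $(M,g,J)$ is K\"ahler.
\end{theorem}

\begin{proof}
Take a unitary eigenframe of $\Ric_\star^+$. By \eqref{alg}, the diagonal entries $C_{a\bar a}$ lie in $[0,u/4]$, and their sum is $u/2$. Hence
\[
\langle\Ric_\star^+,C\rangle=2\sum_a\mu_aC_{a\bar a}\ge\tfrac12u(\mu_1+\mu_2)\ge0 .
\]
Insert $\chi_j$ into \eqref{cut4}. Fatou's lemma gives $\frac12\int\Pi+Q(J)\le0$. So $\Pi=0$, and therefore $u=0$.
\end{proof}

The condition $\mu_1+\mu_2\ge0$ is weaker than each of $\Ric\ge0$, $\Ric^+\ge0$ and $\Ric_\star^+\ge0$. For $n=4$ it reads $S_\star\ge0$. Thus Theorem \ref{thm-Q} contains both main theorems of \cite{K}.

\begin{corollary}\label{cor-four}
A complete almost K\"ahler $4$-manifold with $\delta W^+=0$ is K\"ahler if $\Ric\ge0$, or more generally if $S_\star\ge0$ and $V(r)=O(r^4)$.
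\end{corollary}

\begin{proof}
The $2$-form $\nabla_iR_{ij}$ is a linear combination of $\nabla_iW_{ij}$ and $dS\wedge e_j^\flat$. The forms $JA_j$ are self-dual and $A_je_j=0$. Hence $\kappa=0$, and Theorem \ref{thm-Q} applies.
\end{proof}

This contains the four-dimensional integrability theorems of \cite{L} and \cite{Gh} quoted in the introduction. We now come to the main results. In the first, a higher power of the curvature compensates for faster volume growth, as in the estimates of Schoen, Simon and Yau \cite{SSY} for minimal hypersurfaces. The argument of Lemma \ref{lem-rh} breaks down beyond the weight $u^{1/2}$, so we use the weight $u+v$ together with Proposition \ref{prop-beta}.

\begin{theorem}\label{thm-six}
Let $(M,g,J)$ be a complete almost K\"ahler $n$-manifold with $\Ric\ge0$ and $[\nabla\Ric,J]=0$. If $M$ is $6$-parabolic, then $(M,g,J)$ is K\"ahler. In particular, this holds if $V(r)=O(r^6)$, and hence whenever $n\le6$.
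\end{theorem}

\begin{proof}
By Theorem \ref{thm-Q} we may assume that $M$ is non-compact. Then Proposition \ref{prop-herm} applies. Consider the locally Lipschitz vector field
\[
\Xi=(u+v)(\zeta-\xi)+\tfrac5{16}u(\nabla u-2\zeta-6\xi)+\tfrac12\big(\tfrac12\nabla v^2+\Theta\big).
\]
By \eqref{first}, \eqref{second} and \eqref{third}, almost everywhere
\begin{align*}
\dv\Xi\ge{}&(u+v)\Pi+g(\nabla u+\nabla v,\zeta-\xi)+\tfrac5{16}g(\nabla u,\nabla u-2\zeta-6\xi)\\
&+\tfrac12|D\beta|^2-\tfrac1{16}|\nabla u-2\zeta-4\xi|^2+\tfrac14|\xi|^2-\tfrac3{32}uv^2-\tfrac3{16}u\gamma .
\end{align*}
We use $|\nabla v|\le|D\beta|$ and complete the squares. This gives
\begin{equation}\label{Xi}
\dv\Xi\ge\big|\tfrac12\nabla u+\tfrac18(5\zeta-19\xi)\big|^2+\tfrac12\big(|D\beta|-|\zeta-\xi|\big)^2+\Phi,
\end{equation}
where $\Phi=(u+v)\Pi-L-\frac3{32}uv^2-\frac3{16}u\gamma$ and
\begin{align*}
L&=\tfrac1{64}|5\zeta-19\xi|^2+\tfrac14|\zeta+2\xi|^2+\tfrac12|\zeta-\xi|^2-\tfrac14|\xi|^2\\
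&=\tfrac1{64}\big(73|\zeta|^2-190\,g(\zeta,\xi)+441|\xi|^2\big).
\end{align*}

We claim that $\Phi\gtrsim(u+v)\Pi$. Since $95^2<73\cdot441$, $L$ is a sum of two terms $|x_1\zeta+x_2\xi|^2$. Where $u>0$, we apply Lemma \ref{lem-cs} to both terms with $t=2+u/(2\lambda)$ and get
\[
L\le\tfrac74uw^2+\frac{21u\lambda}{u+4\lambda}\,v^2\le\tfrac74uw^2+\big(\tfrac{15}8u+\tfrac72\lambda\big)v^2 .
\]
The second inequality follows from $\frac{15}8u^2-10u\lambda+14\lambda^2\ge0$. Where $u=0$ we have $L=0$, so the final bound holds there too. By \eqref{alg}, $\gamma\ge\frac58\lambda^2$ and $\frac45u\gamma\ge\lambda^3$. Therefore
\[
\Phi\ge(u+v)\big(\tfrac14w^2+\langle\Ric,C\rangle\big)+\tfrac1{32}uv^2+\tfrac1{80}u\gamma+\big(2v^3-\tfrac72\lambda v^2+\tfrac58\lambda^2v+\lambda^3\big).
\]
The last bracket equals
\[
2\big(v-\tfrac{11}{10}\lambda\big)^2\big(v+\tfrac25\lambda\big)+\tfrac1{1000}\lambda\,(100v^2-35\lambda v+32\lambda^2).
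\]
This is positive for all $v,\lambda\ge0$ not both zero, so by homogeneity it is $\gtrsim v^3$. Since $v\gamma\lesssim v^3+u\gamma$ by \eqref{alg}, the claim follows.

Put $F=(u+v)\Pi+|\nabla u|^2+|D\beta|^2$. Since $|\zeta|^2+|\xi|^2\lesssim u\Pi$, the claim and \eqref{Xi} give $\dv\Xi\gtrsim F$. On the other hand, $(u+v)^3\lesssim F$, and so $|\Xi|\lesssim(u+v)F^{1/2}\lesssim F^{5/6}$. Integration by parts yields $\int F\chi^6\lesssim\int F^{5/6}\chi^5|\nabla\chi|$. By H\"older's inequality,
\[
\int F\chi^6\lesssim\int|\nabla\chi|^6 .
\]
If $M$ is $6$-parabolic, this forces $F=0$ and hence $u=0$. The last assertion follows from Bishop's inequality $V(r)\lesssim r^n$.
\end{proof}

\begin{theorem}\label{thm-gap}
There is $\varepsilon(n)>0$ such that a complete almost K\"ahler $n$-manifold with $\Ric\ge0$ and $[\nabla\Ric,J]=0$ is K\"ahler if
\[
\liminf_{r\to\infty}\frac{r^2}{V(r)}\int_{\BB_r}(S_\star-S)<\varepsilon(n).
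\]
\end{theorem}

\begin{proof}
Again we may assume that $M$ is non-compact. By \eqref{star}, the expression under the limit is $a(r)$. If $\varepsilon(n)$ is small, Proposition \ref{prop-decay} gives radii $r_j\to\infty$ with $\mathcal E(r_j)\le\Lambda^{-2}$. By induction, $\mathcal E(\theta^kr_j)\le2^{-k}\Lambda^{-2}$ for all $k\ge0$. Fix $\varrho>0$ and choose $k_j$ with $\varrho\le\theta^{k_j}r_j<\varrho/\theta$. Then $k_j\to\infty$, and volume comparison gives $a(\varrho)\le\theta^{-n}\mathcal E(\theta^{k_j}r_j)\to0$. So $u=0$ on every ball $\BB_\varrho$.
\end{proof}

\begin{theorem}\label{thm-cone}
There is $\delta(n)>0$ such that a complete almost K\"ahler $n$-manifold with $\Ric\ge0$ and $[\nabla\Ric,J]=0$ is K\"ahler if
\[
\limsup_{r\to\infty}\frac{V(2r)}{V(r)}>2^n-\delta(n).
\]
In particular, it is K\"ahler if it has Euclidean volume growth.
\end{theorem}

\begin{proof}
We may take $\delta(n)\le1$, so that $M$ is non-compact. Apply Proposition \ref{prop-cone} with $\varepsilon=\frac12\varepsilon(n)$ along a sequence of radii tending to infinity. This verifies the hypothesis of Theorem \ref{thm-gap}. If $V(r)/r^n$ has a positive limit, then $V(2r)/V(r)\to2^n$.
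\end{proof}

Every Ricci-flat metric satisfies $(*)$, and $|S_\star|\lesssim|R|$. So the last three theorems give the following extension of Sekigawa's theorem. Its hypotheses involve only the metric.

\begin{corollary}\label{cor-flat}
Let $(M,g)$ be a complete Ricci-flat $n$-manifold. Every symplectic form compatible with $g$ is parallel in each of the following cases:
\begin{itemize}
\item[(i)] $n\le6$, or more generally $V(r)=O(r^6)$;
\item[(ii)] $M$ has Euclidean volume growth;
\item[(iii)] $\liminf_{r\to\infty}r^2V(r)^{-1}\int_{\BB_r}|R|=0$.
\end{itemize}
\end{corollary}

Case (iii) includes ALE and ALF metrics of any positive order. Hence the dimension-dependent decay rates and the assumption on $\nabla^2J$ in the Ricci-flat theorems of \cite{Gh} are unnecessary.

\begin{remark}
In Theorem \ref{thm-six} for $n=6$, none of the three hypotheses can be omitted. Without completeness, the product of the example in \cite{NP} with $\mathbb C$ is a counterexample. Without $\Ric\ge0$, there are the complete strictly almost K\"ahler Einstein $6$-manifolds of \cite{ADM}. Without $[\nabla\Ric,J]=0$, one can take a small non-integrable perturbation of the complex structure of $\mathbb{CP}^3$ compatible with the Fubini--Study form (compare \cite{NNP}). We do not know whether the conditions on the volume can be omitted for $n\ge8$.
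\end{remark}

\end{document}
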